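\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{defi}[pro]{Definition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{rk}[pro]{Remark}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\thick}{\overline{\Delta}_{\mathcal{T}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathbf{C}}

\begin{document}
\title[Auslander-Buchweitz contexts and siltings]{Auslander-Buchweitz contexts, siltings and co-$t$-structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mendoza, S\'aenz, Santiago and Souto Salorio which identifies relative Auslander-Buchweitz contexts with co-$t$-structures (see Theorem \ref{main}). Approximation theory is replaced by one formula for the intersection of a cosuspended class with a suspended one (see Lemma \ref{formula}). Three more inclusions then give their bijection between silting classes and bounded co-$t$-structures, in an arbitrary triangulated category (see Theorem \ref{silting}).
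\end{abstract}
\maketitle

\section{Introduction}

In \cite{AB}, Auslander and Buchweitz showed how to approximate objects of an abelian category by objects of a subcategory having an injective cogenerator. Hashimoto \cite{H} turned their hypotheses into the notion of an Auslander-Buchweitz context. On the triangulated side, co-$t$-structures (or weight structures) are due to Pauksztello \cite{P} and Bondarko \cite{Bo}, while silting classes go back to Keller and Vossieck \cite{KV}.

These notions were brought together by Mendoza, S\'aenz, Santiago and Souto Salorio. Their main theorem says that the relative Auslander-Buchweitz contexts $(\X,\Y)$ on a triangulated category are exactly the co-$t$-structures $(\X,\Y)$ on the thick closure of $\X$, and it classifies them by weak-cogenerators and by precovering classes \cite[Theorems 3.8 and 3.11]{MSSS2}. From it they deduce that silting classes correspond bijectively to bounded co-$t$-structures \cite[Theorem 5.5, Corollaries 5.8 and 5.9]{MSSS2}.

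Our purpose is to prove both results, in their full generality, from two observations on the extension product $*$. The first is that, if $\X$ is cosuspended, $\Y$ is suspended and $\omega:=\X\cap\Y$ satisfies $\X\subseteq\X[-1]*\omega$, then
\begin{equation}\label{F}
\X[n]\cap\Y[m]=\omega[m]*\omega[m+1]*\cdots*\omega[n]\qquad(m\leq n).
\end{equation}
This needs no hypothesis on morphisms or on direct summands. The second is that, if $\X$ is the smallest cosuspended class closed under summands which contains a silting class $\omega=\add(\omega)$, then its subclass $\X[-1]*\omega$ has the same properties, and so is all of $\X$.

Section 2 contains the definitions and the rules for computing with $*$. In Section 3 we prove \eqref{F} and the main theorem (see Theorem \ref{main}). In Section 4 we read off from \eqref{F} the structure of a bounded co-$t$-structure. Section 5 deals with silting classes (see Theorem \ref{silting}). The applications in \cite{MSSS2} to relative dimensions and to hereditary categories are not treated here.

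Let us compare this with the earlier proofs. In \cite{MSSS2}, the main theorem rests on eight results from the approximation theory of \cite{MSSS1}. The silting theorem needs in addition an induction with two octahedral diagrams and the theory of faithful co-$t$-structures. The shortest proof of the silting theorem known to us is that of Iyama and Yang \cite[Proposition 2.8]{IYa}. It starts from the description of the thick closure of $\omega$ by summands of iterated extensions \cite[Lemma 2.15]{AI}. It then shows, by induction on $n$, that $\omega*\cdots*\omega[n]$ is closed under summands, using an approximation argument and an octahedral diagram \cite[Lemmas 2.5, 2.6 and Proposition 2.7]{IYa}. We need neither step: both become consequences of \eqref{F}, whose left side is visibly closed under summands when $\X$ and $\Y$ are. Bondarko and Sosnilo \cite[Theorem 2.1.1 and Corollary 2.1.2]{BS}, extending \cite[Theorem 4.3.2]{Bo}, first decompose the objects of the triangulated closure of $\omega$, then reach their summands by iterating split triangles, and finally identify the coheart by a separate argument. Here there is no intermediate category, and one split triangle suffices. These two proofs concern the silting theorem only.

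Several ingredients below are borrowed. The route from silting classes to co-$t$-structures through weak-cogenerators is that of \cite{MSSS2}. So is the fact that $\X[-1]*\omega$ is closed under summands \cite[Lemma 5.3]{MSSS2}, and the rotation used in Lemma \ref{formula} occurs in the proof of \cite[Theorem 3.8]{MSSS2}. Interchanging the factors of a split extension is taken from \cite[Lemma 2.15]{AI}, and rotating a split triangle to reach a summand appears in \cite[Lemma 1.1.1]{BS}. For silting $\omega$, formula \eqref{F} is \cite[Proposition 2.8(b)]{IYa}, where it is derived after the co-$t$-structure has been built. Computation with classes in place of diagrams is used systematically in \cite{AT}, which extends the silting theorem to extriangulated categories. The argument for Theorem \ref{main}(b) is Wakamatsu's lemma, as in \cite[Proposition 2.3]{IYo}, and is included for completeness. Our contribution is to prove \eqref{F} first, under the hypotheses above, and to reduce the rest to it and to the minimality of $\X$.

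\section{Preliminaries}

We fix a triangulated category $\T$ with suspension $[1]$. All classes of objects are assumed to contain $0$ and to be closed under isomorphisms. For a class $\X$, we write $\add(\X)$ for its closure under finite direct sums and summands, and $\thick(\X)$ for its thick closure. We put $\X^\perp:=\{Z:\Hom(\X,Z)=0\}$ and ${}^\perp\X:=\{Z:\Hom(Z,\X)=0\}$.

The class $\X*\Y$ consists of the objects $C$ which lie in a distinguished triangle $A\to C\to B\to A[1]$ with $A\in\X$ and $B\in\Y$. For such a triangle we also write $C\in A*B$. The operation $*$ is associative \cite[Lemme 1.3.10]{BBD}, and this is our only use of the octahedral axiom. Since triangles can be rotated, and split when one of their maps is zero, the following rules apply to any $C\in A*B$.
\begin{itemize}
\item[(R1)] $A\in B[-1]*C$ and $B\in C*A[1]$.
\item[(R2)] If $\Hom(A,C)=0$, then $C$ is a summand of $B$. If $\Hom(C,B)=0$, then $C$ is a summand of $A$.
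\item[(R3)] If $\Hom(B,A[1])=0$, then $C\simeq A\oplus B\in B*A$.
\end{itemize}

A class $\X$ with $\X*\X\subseteq\X$ is \textbf{cosuspended} if $\X[-1]\subseteq\X$, and \textbf{suspended} if $\X[1]\subseteq\X$. The cosuspended and suspended closures of a class $\omega$ are written ${}_\omega\U$ and $\U_\omega$. For $m\leq n$ we set
$$\omega^{[m,n]}:=\omega[m]*\omega[m+1]*\cdots*\omega[n],\qquad
\omega^\wedge:=\bigcup_{n\geq0}\omega^{[0,n]},\qquad
\omega^\vee:=\bigcup_{m\leq0}\omega^{[m,0]}.$$
The last two are the classes of \cite[Definition 2.2]{MSSS2}, with the recursion written out.

\begin{rk}\label{chain}
Let $\X$ be cosuspended and closed under summands. The classes $\X[n]$ form an increasing chain, and each is closed under extensions and summands. Their union is therefore thick, and $\X^{[0,n]}=\X[n]$. Thus
$$\X^\wedge=\textstyle\bigcup_{n\in\mathbb{Z}}\X[n]=\thick(\X).$$
Likewise, if $\Y$ is suspended and closed under summands, the classes $\Y[n]$ form a decreasing chain with union $\thick(\Y)$.
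\end{rk}

\begin{defi}\cite{MSSS1,MSSS2}
A class $\omega$ is \textbf{$\X$-injective} if $\Hom(\X,\omega[i])=0$ for all $i>0$, and \textbf{silting} if it is $\omega$-injective. It is a \textbf{weak-cogenerator} in $\X$ if $\omega\subseteq\X\subseteq\X[-1]*\omega$.
\end{defi}

A silting class in this sense need not generate $\T$; such classes are now often called presilting.

\begin{defi}\cite{Bo,P}
A \textbf{co-$t$-structure} on a thick subcategory $\Ss$ of $\T$ is a pair $(\X,\Y)$ of additive subcategories of $\Ss$, closed under summands, such that
$$\X[-1]\subseteq\X,\quad \Y[1]\subseteq\Y,\quad \Hom(\X[-1],\Y)=0,\quad \Ss=\X[-1]*\Y.$$
\end{defi}

The next lemma is standard; see \cite[Proposition 2.1]{P} and \cite[Proposition 3.4]{MSSS2}.

\begin{lem}\label{basic}
A co-$t$-structure $(\X,\Y)$ on $\Ss$ has the following properties.
\begin{itemize}
\item[(a)] $\Y=\Ss\cap\X^\perp[-1]$ and $\X[-1]=\Ss\cap{}^\perp\Y$. In particular, $\X$ is cosuspended and $\Y$ is suspended.
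\item[(b)] $\X\cap\Y$ is an $\X$-injective weak-cogenerator in $\X$.
\end{itemize}
\end{lem}
\begin{proof}
Given $C\in\Ss$, write $C\in A*B$ with $A\in\X[-1]$ and $B\in\Y$. Rule (R2) gives (a). If $C\in\X$, then $B\in C*A[1]\subseteq\X$, so $B\in\X\cap\Y$. Finally, $\Y$ is $\X$-injective because $\X[-i]\subseteq\X[-1]$ for $i>0$.
\end{proof}

\section{Auslander-Buchweitz contexts as co-$t$-structures}

This section contains the proof of the main theorem. We begin with the formula on which it depends.

\begin{lem}\label{formula}
Let $\X$ be cosuspended, let $\Y$ be suspended, and suppose that $\omega:=\X\cap\Y$ is a weak-cogenerator in $\X$. For all integers $m\leq n$ we have
\begin{itemize}
\item[(a)] $\X[n]=\X[m-1]*\omega^{[m,n]}$;
\item[(b)] $\X[n]\cap\Y[m]=\omega^{[m,n]}$.
\end{itemize}
\end{lem}
\begin{proof}
In each equality, the left side is closed under extensions and contains every factor of the right side. It remains to prove the inclusions $\subseteq$.

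(a) Substituting $\X\subseteq\X[-1]*\omega$ into itself gives
$$\X[n]\subseteq\X[n-1]*\omega[n]\subseteq\cdots\subseteq\X[m-1]*\omega[m]*\cdots*\omega[n].$$

(b) For $m=n$ this is the definition of $\omega$. Let $m<n$ and $C\in\X[n]\cap\Y[m]$. By (a), $C\in A*B$ with $A\in\X[m]$ and $B\in\omega^{[m+1,n]}\subseteq\Y[m+1]$. By (R1), $A\in B[-1]*C\subseteq\Y[m]$. Hence $A\in\omega[m]$ and $C\in\omega^{[m,n]}$.
\end{proof}

The theorem compares four classes, which we recall from \cite{MSSS2}.

\begin{defi}\label{classes}
In each of the following items, $\X$ is a cosuspended class in $\T$ closed under summands.
\begin{itemize}
\item[(a)] $(\X,\omega)\in\CC_1$ if $\omega$ is an $\X$-injective weak-cogenerator in $\X$ and is closed under summands.
\item[(b)] $(\X,\Y)\in\CC_2$ if $\Y\subseteq\X^\wedge$ is suspended and closed under summands, and $(\X,\X\cap\Y)\in\CC_1$. Such a pair is called a \textbf{relative Auslander-Buchweitz context} on $\T$.
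\item[(c)] $(\X,\Y)\in\CC_3$ if $(\X,\Y)$ is a co-$t$-structure on $\thick(\X)$.
\item[(d)] $\X\in\CC_4$ if every $C\in\X^\wedge$ has an \textbf{$\X$-precover}, that is, a map $A\to C$ with $A\in\X$ through which all maps from objects of $\X$ to $C$ factor.
\end{itemize}
\end{defi}

In (c), the standing condition on $\X$ is automatic by \ref{basic}. For $\X$ as above, we put
$$\Y_\X:=\X^\wedge\cap\X^\perp[-1].$$
This class is suspended and closed under summands, and $\Hom(\X[-1],\Y_\X)=0$. So $(\X,\Y_\X)\in\CC_3$ as soon as $\X^\wedge=\X[-1]*\Y_\X$.

\begin{pro}\label{cogen}
If $(\X,\omega)\in\CC_1$, then $(\X,\omega^\wedge)$ is a co-$t$-structure on $\X^\wedge$. Moreover,
$$\omega^\wedge=\Y_\X\qquad\text{and}\qquad\omega=\X\cap\omega^\wedge=\X\cap\X^\perp[-1].$$
\end{pro}
\begin{proof}
We have $\omega\subseteq\X\cap\Y_\X$, since $\omega$ is $\X$-injective. An object of $\X\cap\Y_\X$ lies in $\X[-1]*\omega$, so by (R2) it is a summand of an object of $\omega$. Thus $\X\cap\Y_\X=\omega$. Apply \ref{formula} to $(\X,\Y_\X)$ with $m=0$, and take the union over $n\geq0$. This gives $\X^\wedge=\X[-1]*\omega^\wedge$ and $\Y_\X=\omega^\wedge$.
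\end{proof}

Recall that $\T$ is Krull-Schmidt if each object is a finite direct sum of objects with local endomorphism rings. An endomorphism of such a sum, none of whose matrix entries is invertible, lies in the Jacobson radical (see, for instance, \cite{Kr}).

We can now prove the main theorem. Together with \ref{cogen}, it contains \cite[Theorems 3.8 and 3.11]{MSSS2}. The Hom-finiteness assumed there for (b) is not needed.

\begin{teo}\label{main}
The following assertions hold in any triangulated category $\T$.
\begin{itemize}
\item[(a)] $\CC_2=\CC_3$. The maps $(\X,\omega)\mapsto(\X,\omega^\wedge)$ and $(\X,\Y)\mapsto(\X,\X\cap\Y)$ are mutually inverse bijections between $\CC_1$ and $\CC_2$.
\item[(b)] If $\T$ is Krull-Schmidt, the maps $\X\mapsto(\X,\Y_\X)$ and $(\X,\Y)\mapsto\X$ are mutually inverse bijections between $\CC_4$ and $\CC_3$.
\end{itemize}
\end{teo}
\begin{proof}
(a) By \ref{basic} and \ref{chain}, $\CC_3\subseteq\CC_2$. Let $(\X,\Y)\in\CC_2$ and $\omega:=\X\cap\Y$. By \ref{formula}(b),
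$$\Y=\textstyle\bigcup_{n\geq0}(\X[n]\cap\Y)=\omega^\wedge.$$
Hence $(\X,\Y)\in\CC_3$ by \ref{cogen}. This equality and the equality $\X\cap\omega^\wedge=\omega$ of \ref{cogen} say that the two maps are inverse to each other.

(b) Let $(\X,\Y)\in\CC_3$. Then $\Y=\Y_\X$ by \ref{basic}. Also $\X\in\CC_4$, because $\X^\wedge=\X*\Y[1]$ and $\Hom(\X,\Y[1])=0$.

Conversely, let $\X\in\CC_4$ and $C\in\X^\wedge$. Choose a precover $p=(p_i):A=\bigoplus_{i=1}^rA_i\to C$, where the $A_i$ have local endomorphism rings and $r$ is least possible. Any $u:A\to A$ with $pu=p$ is invertible. Indeed, put $v:=1-u$. If an entry $v_{ij}:A_j\to A_i$ were invertible, then $pv=0$ would give $p_i=-\sum_{l\neq i}p_lv_{lj}v_{ij}^{-1}$, and $A_i$ could be omitted from the precover. So $v$ lies in the radical.

Take a triangle $K\xrightarrow{k}A\xrightarrow{p}C\to K[1]$ and a map $f:N\to K$ with $N\in\X[-1]$. Complete $kf$ to a triangle $N\to A\xrightarrow{g}E\to N[1]$, so that $E\in\X$. Since $pkf=0$ and $p$ is a precover, $p=phg$ for some $h:E\to A$. Then $hg$ is invertible, and $gkf=0$ forces $kf=0$. Hence $f$ factors through a map $N\to C[-1]$. This map factors through $p[-1]$, as $N[1]\in\X$, and so $f=0$. Therefore $K\in\Y_\X$ and $C[-1]\in\X[-1]*\Y_\X$. As $C$ was arbitrary, $(\X,\Y_\X)\in\CC_3$.
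\end{proof}

\section{Bounded and non-degenerate co-$t$-structures}

In this section we apply \ref{formula} to bounded co-$t$-structures, where it describes every object.

\begin{defi}\cite{Bo,P}
A co-$t$-structure $(\X,\Y)$ on $\Ss$ is \textbf{bounded} if $\bigcup_{n\in\mathbb{Z}}\X[n]=\Ss=\bigcup_{n\in\mathbb{Z}}\Y[n]$, and \textbf{non-degenerate} if $\bigcap_{n\in\mathbb{Z}}\X[n]=0=\bigcap_{n\in\mathbb{Z}}\Y[n]$.
\end{defi}

\begin{pro}\label{bounded}
Let $(\X,\Y)$ be a co-$t$-structure on a thick subcategory $\Ss$, and put $\omega:=\X\cap\Y$. It is bounded if and only if $\Ss=\thick(\omega)$. In that case it is non-degenerate, and
$$\X=\omega^\vee={}_\omega\U,\qquad\Y=\omega^\wedge=\U_\omega,\qquad\Ss=\textstyle\bigcup_{m\leq n}\omega^{[m,n]}.$$
\end{pro}
\begin{proof}
By \ref{chain}, the classes $\bigcup_n\X[n]$ and $\bigcup_n\Y[n]$ are thick, and they lie between $\omega$ and $\Ss$. So $\Ss=\thick(\omega)$ implies boundedness.

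Suppose that $(\X,\Y)$ is bounded. Each $C\in\Ss$ lies in $\X[n]\cap\Y[m]$ for some $m\leq0\leq n$, and this class is $\omega^{[m,n]}$ by \ref{basic} and \ref{formula}(b). In particular $\Ss=\thick(\omega)$. We may take $n=0$ when $C\in\X$, and $m=0$ when $C\in\Y$. Hence $\X\subseteq\omega^\vee\subseteq{}_\omega\U\subseteq\X$ and $\Y\subseteq\omega^\wedge\subseteq\U_\omega\subseteq\Y$. If $C$ also lies in $\X[m-1]$ or in $\Y[n+1]$, then $\Hom(C,C)=0$, which proves non-degeneracy.
\end{proof}

\section{Silting classes and co-$t$-structures}

To apply the preceding sections to a silting class, we only have to recognize it as a weak-cogenerator. The following statement is \cite[Proposition 5.4]{MSSS2}.

\begin{lem}\label{minimal}
Let $\omega=\add(\omega)$ be silting, and let $\X$ be the smallest cosuspended class which is closed under summands and contains $\omega$. Then $(\X,\omega)\in\CC_1$.
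\end{lem}
\begin{proof}
The class $\bigcap_{i>0}{}^\perp(\omega[i])$ is cosuspended, is closed under summands and contains $\omega$. So it contains $\X$; that is, $\omega$ is $\X$-injective. By (R3), it follows that $\omega*\X[-1]\subseteq\X[-1]*\omega$ and $\omega*\omega\subseteq\omega$.

Put $\E:=\X[-1]*\omega$, so that $\omega\subseteq\E\subseteq\X$. If $C\oplus C'\in\E$, then $C'\in\X$, and (R1) gives the last of the following three lines:
\begin{gather*}
\E[-1]\subseteq\X[-1]\subseteq\E,\\
\E*\E=\X[-1]*\omega*\X[-1]*\omega\subseteq\X[-1]*\X[-1]*\omega*\omega\subseteq\E,\\
C\in C'[-1]*(C\oplus C')\subseteq\X[-1]*\X[-1]*\omega\subseteq\E.
\end{gather*}
Thus $\E$ is cosuspended and closed under summands. By minimality, $\E=\X$.
\end{proof}

This yields \cite[Theorem 5.5, Corollaries 5.8 and 5.9]{MSSS2}.

\begin{teo}\label{silting}
The following assertions hold in any triangulated category $\T$.
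\begin{itemize}
\item[(a)] If $\omega=\add(\omega)$ is silting, then $({}_\omega\U,\U_\omega)=(\omega^\vee,\omega^\wedge)$ is a bounded non-degenerate co-$t$-structure on $\thick(\omega)$, and ${}_\omega\U\cap\U_\omega=\omega$.
\item[(b)] For every thick subcategory $\Ss$ of $\T$, the map $\omega\mapsto({}_\omega\U,\U_\omega)$ is a bijection from the silting classes $\omega=\add(\omega)$ with $\thick(\omega)=\Ss$ to the bounded co-$t$-structures on $\Ss$. Its inverse is $(\X,\Y)\mapsto\X\cap\Y$.
\end{itemize}
\end{teo}
\begin{proof}
(a) Take $\X$ as in \ref{minimal}. Since $\omega\subseteq\X\subseteq\thick(\omega)$, we have $\X^\wedge=\thick(\omega)$ by \ref{chain}. By \ref{cogen}, $(\X,\omega^\wedge)$ is a co-$t$-structure on this category, with $\X\cap\omega^\wedge=\omega$. Now apply \ref{bounded}.

(b) Let $(\X,\Y)$ be a bounded co-$t$-structure on $\Ss$, and put $\omega:=\X\cap\Y$. By \ref{basic}, $\omega=\add(\omega)$ is silting. By \ref{bounded}, $\thick(\omega)=\Ss$ and $(\X,\Y)=({}_\omega\U,\U_\omega)$. The other composite is the identity by (a).
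\end{proof}

We end by recovering \cite[Theorem 5.10]{MSSS2}.

\begin{cor}
For a cosuspended class $\X=\add(\X)$, the conditions below are equivalent.
\begin{itemize}
\item[(a)] $(\X,\Y)$ is a bounded co-$t$-structure on $\T$ for some $\Y$.
\item[(b)] $\thick(\X\cap\X^\perp[-1])=\T$.
\item[(c)] $\X$ contains an $\X$-injective class $\omega=\add(\omega)$ with $\thick(\omega)=\T$.
\item[(d)] $\omega\subseteq\X\subseteq\omega^\vee$ for a silting class $\omega=\add(\omega)$ with $\thick(\omega)=\T$.
\end{itemize}
For any such $\Y$ and $\omega$, we have $\X={}_\omega\U=\omega^\vee$, $\Y=\U_\omega$ and $\omega=\X\cap\Y=\X\cap\X^\perp[-1]$.
\end{cor}
\begin{proof}
(a)$\Rightarrow$(b) Use \ref{basic}(a) and \ref{bounded}.

(b)$\Rightarrow$(c) Take $\omega:=\X\cap\X^\perp[-1]$.

(c)$\Rightarrow$(d) The class $\omega$ is silting, so $(\omega^\vee,\omega^\wedge)$ is a co-$t$-structure on $\T$. As $\Hom(\X[-1],\omega^\wedge)=0$, we get $\X\subseteq\omega^\vee$ from \ref{basic}(a).

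(d)$\Rightarrow$(a) Since $\X$ is cosuspended and contains $\omega$, it contains $\omega^\vee$. So $\X=\omega^\vee$, and \ref{silting}(a) applies. Together with \ref{basic}(a), it also gives the final equalities.
\end{proof}

\begin{thebibliography}{MSSS2}

\bibitem[AT]{AT} T. Adachi, M. Tsukamoto. Hereditary cotorsion pairs and silting subcategories in extriangulated categories. \emph{J. Algebra} 594 (2022), 109--137. arXiv:2108.07773.

\bibitem[AI]{AI} T. Aihara, O. Iyama. Silting mutation in triangulated categories. \emph{J. Lond. Math. Soc.} 85 (2012), 633--668. arXiv:1009.3370.

\bibitem[AB]{AB} M. Auslander, R.-O. Buchweitz. The homological theory of maximal Cohen-Macaulay approximations. \emph{M\'em. Soc. Math. France} 38 (1989), 5--37.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne. Faisceaux pervers. \emph{Ast\'erisque} 100 (1982).

\bibitem[Bo]{Bo} M. V. Bondarko. Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general). \emph{J. K-Theory} 6 (2010), 387--504.

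\bibitem[BS]{BS} M. V. Bondarko, V. A. Sosnilo. On constructing weight structures and extending them to idempotent completions. \emph{Homology Homotopy Appl.} 20 (2018), 37--57. arXiv:1605.08372.

\bibitem[H]{H} M. Hashimoto. \emph{Auslander-Buchweitz approximations of equivariant modules.} London Math. Soc. Lecture Note Ser. 282, Cambridge University Press, 2000.

\bibitem[IYa]{IYa} O. Iyama, D. Yang. Silting reduction and Calabi-Yau reduction of triangulated categories. \emph{Trans. Amer. Math. Soc.} 370 (2018), 7861--7898. arXiv:1408.2678.

\bibitem[IYo]{IYo} O. Iyama, Y. Yoshino. Mutation in triangulated categories and rigid Cohen-Macaulay modules. \emph{Invent. Math.} 172 (2008), 117--168.

\bibitem[KV]{KV} B. Keller, D. Vossieck. Aisles in derived categories. \emph{Bull. Soc. Math. Belg. S\'er. A} 40 (1988), 239--253.

\bibitem[Kr]{Kr} H. Krause. Krull-Schmidt categories and projective covers. \emph{Expo. Math.} 33 (2015), 535--549.

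\bibitem[MSSS1]{MSSS1} O. Mendoza, E. C. S\'aenz, V. Santiago, M. J. Souto Salorio. Auslander-Buchweitz approximation theory for triangulated categories. \emph{Appl. Categ. Structures} 21 (2013), 119--139. arXiv:1002.3926.

\bibitem[MSSS2]{MSSS2} O. Mendoza, E. C. S\'aenz, V. Santiago, M. J. Souto Salorio. Auslander-Buchweitz context and co-$t$-structures. \emph{Appl. Categ. Structures} 21 (2013), 417--440. arXiv:1002.4604.

\bibitem[P]{P} D. Pauksztello. Compact corigid objects in triangulated categories and co-$t$-structures. \emph{Cent. Eur. J. Math.} 6 (2008), 25--42.

\end{thebibliography}
\end{document}
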